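# Harmonic approach to the N-body problem with error bounds independent of masses and particle number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that replacing two-body interactions by harmonic oscillators can be made a controlled approximation for any number of particles, with any masses and coupling strengths. For general central potentials, the optimized Hall–Post lower bound and the best Gaussian upper bound are minima of the same oscillator functional. For power-law attraction their ratio equals the two-body ratio. The harmonic ground state energy is therefore accurate to 0.29% for linear confinement and to a factor $3\pi/8$ for gravitation, and these constants are optimal. For attractions between the Newtonian and the harmonic one, we also bound the exact response matrix from both sides by that of the oscillators. Every root-mean-square distance and the condensate fraction are then correct within explicit factors that depend only on the dimension and the lowest exponent of the potentials.

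## 1. Introduction

Coupled oscillators are among the few interacting $N$-body systems that can be solved for any masses. Armstrong, Zinner, Fedorov and Jensen [1] turned this into a general approximation scheme. They fit the frequency and energy shift of each oscillator to an isolated pair, and obtain energies, radii, condensate fractions and normal modes in closed form. The scheme has no error estimate, and its error can be arbitrarily large. The fitted parameters do not depend on $N$, so the binding energy grows at most as $N^2$, whereas it grows as $N^3$ for self-gravitating bosons.

For identical bosons, the inequalities of Hall and Post and a Gaussian trial function enclose the energy within an $N$-independent factor [2, 3]. Unequal masses or couplings require the optimized bounds of [4, 5, 6], reviewed in [7]. Their parameters are adjusted case by case, and their accuracy is judged numerically. They are exact for three particles with harmonic forces. For general $N$ this exactness rests, as far as we know, on special mass configurations and numerical evidence. The envelope theory gives one-sided oscillator bounds for different particles [8], again with numerically tested accuracy [9]. We know of no guarantee for radii or density matrices that is uniform in the masses and in $N$.

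Here we supply such guarantees for the four kinds of quantities computed in [1]. We first solve the Hall–Post optimization by duality, prove its exactness for harmonic forces, and obtain the sharp energy bound (10). We then derive two-sided bounds on the response (27), on the radii (28) and on the condensate fraction (29).

Several tools are borrowed. The self-consistent oscillators are those of phonon theory [10]. The resolution of the identity used below is familiar from Brascamp–Lieb inequalities for the Fisher information [11]. Random spring constants and their positive correlations come from the theory of random surfaces [12, 13, 14]. The new steps for the wave function are an interpolation from the oscillators to the true potentials, and a fourth-moment estimate that closes the opposite bound.

## 2. Theoretical derivations

We define the Hamiltonian and treat the energy for general potentials. We then specialize to power laws and bound the fluctuations, first from above and then from below.

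### 2.1. Hamiltonian

We put $\hbar=1$ and scale the position of particle $i$ by $\sqrt{m_i}$. Each relative position, or position relative to the trap center, has the form $r_\alpha=b_\alpha\cdot x$. The vector $b_\alpha$ has entries $m_i^{-1/2}$ and $-m_j^{-1/2}$ for a pair, and the single entry $m_i^{-1/2}$ for a trap term. Without a trap we remove the center of mass. In $d$ dimensions,

$$H=\tfrac12p^2+\sum_\alpha V_\alpha(r_\alpha),\qquad x\in\mathbb R^n\otimes\mathbb R^d, \tag{1}$$

where $n=N$ or $N-1$. We assume that the $b_\alpha$ span $\mathbb R^n$, so that no group of particles is decoupled. Several terms may share the same $b_\alpha$.

The potentials are central and locally integrable, with negative parts infinitesimally form bounded by the kinetic energy. The bottom of the spectrum, $E_0$, is unchanged if Bose symmetry is imposed on identical particles. Variances always refer to one Cartesian component, and matrix inequalities are meant as quadratic forms.

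Oscillator potentials $\frac12k_\alpha r_\alpha^2$ with $k_\alpha>0$ have the force matrix, ground state covariance and variances

$$K=\sum_\alpha k_\alpha b_\alpha b_\alpha^T,\qquad C=\tfrac12K^{-1/2},\qquad s_\alpha=b_\alpha\cdot Cb_\alpha . \tag{2}$$

Their ground state energy is $\frac d2\operatorname{tr}K^{1/2}=d\sum_\alpha k_\alpha s_\alpha$. For functions $f_\alpha$ of one variable we define

$$\mathcal E[f]=\inf_{C>0}\Big\{\frac d8\operatorname{tr}C^{-1}+\sum_\alpha f_\alpha(b_\alpha\cdot Cb_\alpha)\Big\}. \tag{3}$$

Let $U_\alpha(s)$ be the average of $V_\alpha$ over a centered Gaussian of variance $s$. The trial functions $\exp(-x\cdot C^{-1}x/4)$ give $E_0\le E_G\equiv\mathcal E[U]$.

### 2.2. Decoupling into two-body problems

Let $e_\alpha(\zeta)$ be the bottom of the spectrum of the two-body Hamiltonian $\frac12\zeta p^2+V_\alpha(r)$, where $\zeta$ is an inverse mass. Suppose that

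$$\zeta_\alpha>0,\qquad b_\alpha\cdot u_\alpha=1,\qquad \sum_\alpha\zeta_\alpha u_\alpha u_\alpha^T\le I . \tag{4}$$

Then $u_\alpha\cdot p$ is conjugate to $r_\alpha$, and

$$H\ge\sum_\alpha\Big[\tfrac12\zeta_\alpha(u_\alpha\cdot p)^2+V_\alpha(r_\alpha)\Big]\ge\sum_\alpha e_\alpha(\zeta_\alpha). \tag{5}$$

The supremum of the right side over (4) is the optimized Hall–Post bound $E_{HP}$.

Any set of oscillators solves (4), with equality in the last condition. Indeed,

$$u_\alpha=Cb_\alpha/s_\alpha,\qquad \zeta_\alpha=4k_\alpha s_\alpha^2 \tag{6}$$

gives $\sum_\alpha\zeta_\alpha u_\alpha u_\alpha^T=4CKC=I$. If $V_\alpha=\frac12k_\alpha r^2$, then $e_\alpha(\zeta_\alpha)=\frac d2\sqrt{\zeta_\alpha k_\alpha}=dk_\alpha s_\alpha$, and the sum is the exact energy. *The optimized bound is thus exact for attractive harmonic forces, for all $N$, masses and spring constants.*

For other potentials, (6) corrects the fitting rule of [1]. Choose any springs, and give each oscillator the shift

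$$V_{\alpha,0}=e_\alpha(\zeta_\alpha)-\tfrac d2\sqrt{\zeta_\alpha k_\alpha}. \tag{7}$$

This matches the two-body energy at the mass $1/\zeta_\alpha$ instead of the bare reduced mass. The shifted $N$-body oscillator energy equals $\sum_\alpha e_\alpha(\zeta_\alpha)$ and is a rigorous lower bound.

To find the optimum, use the variables $\zeta_\alpha$ and $v_\alpha=\zeta_\alpha u_\alpha$. Each $e_\alpha$ is concave, the conditions $b_\alpha\cdot v_\alpha=\zeta_\alpha$ are linear, and $\sum_\alpha v_\alpha v_\alpha^T/\zeta_\alpha$ is matrix convex. Small $\zeta_\alpha$ satisfy the matrix inequality strictly. Lagrange duality therefore gives

$$E_{HP}=\inf_{P\ge0}\Big\{\frac d2\operatorname{tr}P+\sum_\alpha\ \sup_{\zeta>0,\ b_\alpha\cdot u=1}\Big[e_\alpha(\zeta)-\frac d2\zeta\,u\cdot Pu\Big]\Big\}.$$

Adding a small multiple of $I$ to $P$ cannot increase the suprema, so $P>0$ suffices. With $P=C^{-1}/4$, the minimum of $u\cdot Pu$ is $1/(4b_\alpha\cdot Cb_\alpha)$. We are led to

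$$W_\alpha(s)=\sup_{\zeta>0}\Big[e_\alpha(\zeta)-\frac{\zeta d}{8s}\Big], \tag{8}$$

which is a kinetic potential in the sense of Hall [15]. The two bounds are then minima of the same functional:

$$E_{HP}=\mathcal E[W]\le E_0\le\mathcal E[U]=E_G . \tag{9}$$

Now let $V_\alpha=g_\alpha r^q/q$, with $g_\alpha>0$, $q>-\min(2,d)$ and $q\ne0$. The Gaussian two-body energy is $e^G_\alpha(\zeta)=\min_s[\zeta d/(8s)+U_\alpha(s)]$. Both $e_\alpha$ and $e_\alpha^G$ scale as $g_\alpha^{2/(q+2)}\zeta^{q/(q+2)}$, so their ratio $R_q=e_\alpha/e_\alpha^G$ depends only on $q$ and $d$.

Since $U_\alpha$ is convex and decreasing in $1/s$, formula (8) with $e_\alpha^G$ in place of $e_\alpha$ returns $U_\alpha$. Hence $W_\alpha=R_q^{(q+2)/2}U_\alpha$. A dilation of $C$ in (3) now gives, for all $N$, masses and couplings,

$$\boxed{\,E_{HP}=R_qE_G\le E_0\le E_G\,.} \tag{10}$$

The factor cannot be improved, because $E_0=R_qE_G$ for a single pair. For sums of different powers, (9) gives as lower bound the value of $E_G$ with each $g_\alpha$ multiplied by $R_{q_\alpha}^{(q_\alpha+2)/2}$.

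### 2.3. Self-consistent oscillators

In the rest of section 2 we take $d\le3$ and

$$V_\alpha=g_\alpha r^{q_\alpha}/q_\alpha,\qquad g_\alpha>0,\qquad 2-d\le q\le q_\alpha\le2, \tag{11}$$

where $q_\alpha=0$ stands for $g_\alpha\ln r$. Harmonic traps are included. We write

$$\eta=1-q/2,\qquad a=1-\eta/2=(2+q)/4 .$$

Then $U_\alpha'(s)$ is a positive multiple of $s^{-\eta_\alpha}$, with $0\le\eta_\alpha\le\eta\le d/2$.

From now on the springs in (2) are fixed by

$$k_\alpha=\frac2dU_\alpha'(s_\alpha). \tag{12}$$

The matrix function $K^{-1/2}$ is monotone decreasing. Changing all springs by factors in $[1/\xi,\xi]$ therefore changes the right side of (12) by factors in $[\xi^{-\eta/2},\xi^{\eta/2}]$. As $\eta/2\le3/4$, the map is a contraction in $\ln k_\alpha$. The solution exists, is unique, and is reached by iteration.

Equation (12) is the stationarity condition for $\mathcal E[U]$. That functional is convex in $C^{-1}$, because $1/(b\cdot Cb)$ is concave in $C^{-1}$. These oscillators therefore give $E_G$.

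Let $\psi$ be the exact ground state. For one Cartesian component we define the strength distribution and the response at imaginary frequency,

$$F_{ij}(d\epsilon)=2\epsilon\,\langle x_i\psi,\mathbf 1_{d\epsilon}(H-E_0)\,x_j\psi\rangle,\qquad \chi(\omega)=\int\frac{F(d\epsilon)}{\epsilon^2+\omega^2}. \tag{13}$$

The identity $(H-E_0)x\psi=-ip\psi$ gives $\int F=I$. It also shows that the exact position and momentum covariances are

$$C_0=\int\frac{d\omega}{2\pi}\,\chi(\omega),\qquad P_0=\int\frac{d\omega}{2\pi}\,[I-\omega^2\chi(\omega)]. \tag{14}$$

The oscillators have $\chi=(\omega^2+K)^{-1}$ and momentum covariance $P=\frac12K^{1/2}$.

In the next two subsections we use the smooth, confining potentials

$$V_\alpha^\delta=e^{\delta\Delta/2}V_\alpha+\tfrac12\delta k_\alpha r^2,\qquad\delta>0, \tag{15}$$

while keeping the springs (12). Their Gaussian averages are $U_\alpha^\delta(s)=U_\alpha(s+\delta)+\frac d2\delta k_\alpha s$. Since $\Delta V_\alpha\ge0$, they decrease to $V_\alpha$ as $\delta\to0$.

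For $q_\alpha<2$ the potential is, up to an additive constant, a positive multiple of $\int_0^\infty(e^{-\kappa}-e^{-\kappa r^2})\kappa^{-1-q_\alpha/2}d\kappa$. Smoothing maps Gaussians to Gaussians. In all cases, therefore, $V_\alpha^\delta$ has a completely monotone derivative with respect to $r^2$. By Bernstein's theorem, $e^{-wV_\alpha^\delta}$ is for each $w\ge0$ a positive superposition of Gaussians $e^{-\kappa r^2/2}$ with $\kappa\ge0$.

### 2.4. Upper bound on the fluctuations

We discretize the imaginary-time path integral with step $h$. Take two chains $X_j^\pm$, $0\le j\le J$, with $X_J^\pm=0$, and consider the weight

$$\exp\Big\{-\sum_{\pm,j}\frac{|X^\pm_{j+1}-X^\pm_j|^2}{2h}-\sum_eh_e\Big[\tfrac12tk_er_e^2+wV_e^\delta(r_e)\Big]\Big\}. \tag{16}$$

Here $e=(\alpha,j,\pm)$ and $r_e=b_\alpha\cdot X_j^\pm\equiv b_e\cdot X$. We set $h_e=h/2$ for $j=0$ and $h_e=h$ otherwise. The end points $X_0^\pm$ may be subject to homogeneous linear constraints, the same for each Cartesian component.

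Let $h\to0$ and then $Jh\to\infty$. For $(t,w)=(0,1)$, the Feynman–Kac formula gives the end points a weight proportional to $\psi(X_0^+)\psi(X_0^-)$. The constraint $X_0^+=X_0^-$ gives the stationary ground state process.

For $w=0$ the weight is Gaussian. A mode of frequency $\Omega$ on the infinite chain has variance $[2\Omega\sqrt{1+h^2\Omega^2/4}]^{-1}\le1/(2\Omega)$. A free end at most doubles this, by the method of images, and constraints only decrease it. Therefore

$$\operatorname{Var}r_e\le\beta s_e/\sqrt t, \tag{17}$$

with $\beta=1$ when $X_0^+=X_0^-$, and $\beta=2$ in general.

For $w>0$ we expand each factor $e^{-h_ewV_e^\delta}$ in Gaussians $e^{-\kappa_er_e^2/2}$. Given $\kappa$, the path is Gaussian with a covariance matrix $G(\kappa)$ that decreases in each $\kappa_e$. In particular, $\sigma_e=b_e\cdot Gb_e$ obeys the bound (17).

The variables $\kappa$ have density proportional to $(\det G)^{d/2}$ with respect to a product measure, and

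$$\partial_{\kappa_e}\partial_{\kappa_f}\ln\det G=(b_e\cdot Gb_f)^2\ge0 .$$

The FKG inequality states that, under such a log-supermodular density, two decreasing functions have nonnegative covariance [16].

We now remove the springs while turning on the true potentials. Put $\theta=\min_\alpha U_\alpha'(s_\alpha+\delta)/U_\alpha'(s_\alpha)\le1$, which tends to one as $\delta\to0$, and choose

$$c=(a\theta\beta^{-\eta})^{1/a}\le1,\qquad w(t)=1-(t/c)^a,\qquad0\le t\le c. \tag{18}$$

Let $Y_e=-w'(t)V_e^\delta(r_e)-\frac12k_er_e^2$, and let $y_e(\sigma)$ be its Gaussian average at variance $\sigma$. For $\sigma\le\beta s_e/\sqrt t$,

$$(U_e^\delta)'(\sigma)\ge U_e'\big(\beta(s_e+\delta)/\sqrt t\,\big)\ge\theta\beta^{-\eta}t^{\eta/2}\,\frac d2k_e .$$

Since $-w'(t)=t^{-\eta/2}/(\theta\beta^{-\eta})$, it follows that $y_e'(\sigma)\ge0$ throughout this range.

Take any linear functional $\ell$ of the path, and let $Q=|\ell\cdot X|^2$. Differentiation of (16) gives $d\langle Q\rangle/dt=\sum_eh_e\operatorname{Cov}(Q,Y_e)$. Conditioning on $\kappa$ splits each covariance as

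$$\operatorname{Cov}(Q,Y_e)=\big\langle2(\ell\cdot Gb_e)^2y_e'(\sigma_e)\big\rangle_\kappa+\operatorname{Cov}_\kappa\big(d\,\ell\cdot G\ell,\ y_e(\sigma_e)\big). \tag{19}$$

For the first term we used two Gaussian facts. The vector $\ell\cdot X$ equals $(\ell\cdot Gb_e/\sigma_e)r_e$ plus an independent vector, and $\operatorname{Cov}(r_e^2,Y_e)=2\sigma_e^2y_e'(\sigma_e)$.

The first term of (19) is nonnegative. The second is nonnegative by FKG, because both arguments decrease in $\kappa$. Thus $\langle Q\rangle$ increases with $t$, and *the covariance of the true path is at most that of the oscillator path with force matrix $cK$.*

This inequality passes to the continuum limit by Fatou's lemma. For $X_0^+=X_0^-$, it says that the difference of the two time correlation functions is positive definite. Their Fourier transforms are the responses, so

$$\chi^\delta(\omega)\le\big(\omega^2+(a\theta)^{1/a}K\big)^{-1}. \tag{20}$$

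The construction also shows that every linear functional of the path is distributed as a mixture of centered isotropic Gaussians. This property is preserved under weak limits.

### 2.5. Lower bound on the fluctuations

Here $\psi=e^{-\phi}$ is the ground state for the potentials (15), and brackets denote averages over $\psi^2$. Harnack's inequality and interior estimates on balls of radius $1/(1+|x|)$ bound all derivatives of $\phi$ by polynomials. As $\psi$ decays exponentially, the integrations by parts below have no boundary terms.

By rotational invariance, the mean Hessian of the total potential acts on each Cartesian component as

$$\bar K=\sum_\alpha\bar k_\alpha b_\alpha b_\alpha^T,\qquad\bar k_\alpha=\langle\Delta V_\alpha^\delta\rangle/d .$$

The double commutator sum rule is $\int\epsilon^2F=\bar K$. Integrate the positive matrix $\begin{pmatrix}z^{-1}&1\\1&z\end{pmatrix}$, with $z=\epsilon^2+\omega^2$, against $F$. The Schur complement gives

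$$\chi^\delta(\omega)\ge(\omega^2+\bar K)^{-1}. \tag{21}$$

It remains to bound $\bar K$. Let $A(x)$ be the Hessian of $\phi$. The Schrödinger equation reads $V-E_0=\frac12(|\nabla\phi|^2-\Delta\phi)$. Two derivatives give $V''=A^2+(\nabla\phi\cdot\nabla-\frac12\Delta)A$. The last term has zero average, and hence

$$\langle A^2\rangle=\bar K\otimes I_d . \tag{22}$$

Fix any nonzero $b\in\mathbb R^n$ and put

$$\Omega=\bar K^{1/2},\qquad\bar s=\tfrac12b\cdot\Omega^{-1}b,\qquad u=\Omega^{-1}b/(2\bar s).$$

Then $b\cdot u=1$ and $u\cdot\Omega u=1/(2\bar s)$. Let $\nabla_u$ be the $d$-dimensional gradient along $u$, and set $g=\nabla_u\phi$. Let $B=u^TAu$ be the corresponding $d\times d$ Hessian. With $v(\tau)=e^{-\tau\Omega}u$ we have

$$B=\int_0^\infty\big[(\Omega v)^TAv+v^TA\,\Omega v\big]d\tau .$$

Each term has Hilbert–Schmidt norm at most $|\Omega v|\,\|Av\|$, and (22) gives $\langle\|Av\|^2\rangle=d|\Omega v|^2$. Minkowski's inequality yields

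$$\langle\|B\|^2\rangle^{1/2}\le2\sqrt d\int_0^\infty|\Omega v|^2d\tau=\sqrt d\;u\cdot\Omega u=\frac{\sqrt d}{2\bar s}. \tag{23}$$

We convert this into a fourth moment of the momentum by a standard integration by parts (compare [17]). The functions $\Delta_u\psi=(g^2-\operatorname{tr}B)\psi$ and $\nabla_u\nabla_u\psi=(gg^T-B)\psi$ have the same $L^2$ norm. Add the first squared norm to twice the second, and use $\langle g^2\operatorname{tr}B+2g\cdot Bg\rangle=2\langle g^4\rangle$. This gives

$$3\|\Delta_u\psi\|^2=\langle(\operatorname{tr}B)^2+2\|B\|^2-g^4\rangle\le\frac{d(d+2)}{4\bar s^2}. \tag{24}$$

Let $\rho_b$ be the probability density of $r=b\cdot x$. Write $x=u\otimes r+x'$ with $b\cdot x'=0$. Apply Cauchy–Schwarz to the Fourier transform in $r$ at fixed $x'$, and integrate over $x'$. For every $z>0$,

$$\rho_b(0)\le I_d\,z^{d-4}\big(\|\Delta_u\psi\|^2+z^4\big),\qquad I_d=\int\frac{d^dp}{(2\pi)^d(1+p^4)} .$$

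The integrals are $I_1=1/(2\sqrt2)$, $I_2=1/8$ and $I_3=1/(4\sqrt2\pi)$. Inserting (24) and minimizing over $z$ gives

$$\rho_b(0)\le\Lambda_d(2\pi\bar s)^{-d/2}, \tag{25}$$

where

$$\Lambda_1=\frac{\sqrt\pi}{2}\Big(\frac43\Big)^{3/4},\qquad\Lambda_2=\frac\pi{\sqrt6},\qquad\Lambda_3=2\sqrt\pi\Big(\frac5{12}\Big)^{3/4}\approx1.838 .$$

All three constants exceed one.

By section 2.4, $r_\alpha$ is Gaussian with a random variance $\sigma$. For $b=b_\alpha$, (25) therefore says that $\langle\sigma^{-d/2}\rangle\le\Lambda_d\bar s_\alpha^{-d/2}$. Also $\bar k_\alpha=\frac2d\langle(U_\alpha^\delta)'(\sigma)\rangle$. Since $\eta_\alpha\le\eta\le d/2$, Jensen's inequality gives

$$\bar k_\alpha\le\Lambda_d^{2\eta/d}\,\frac2dU_\alpha'(\bar s_\alpha)+\delta k_\alpha .$$

Let $\xi=\max(1,\max_\alpha\bar k_\alpha/k_\alpha)$. Then $\bar K\le\xi K$, so $\bar s_\alpha\ge s_\alpha/\sqrt\xi$. The last inequality implies $\xi\le\Lambda_d^{2\eta/d}\xi^{\eta/2}+\delta$, and we conclude that

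$$\bar K\le\big(\Lambda_d^{2\eta/d}+\delta\big)^{1/a}K . \tag{26}$$

### 2.6. Basic properties

We now let $\delta\to0$. The quadratic forms of $H^\delta$ decrease to that of $H$ on a form core. Hence $H^\delta\to H$ in the strong resolvent sense [18], and $E_0^\delta\to E_0$.

The ground states $\psi^\delta$ are bounded in $H^1$. By (14) and (20) they also have bounded second moments, so they are precompact in $L^2$. Every limit is a normalized positive ground state of $H$, which is unique. Thus $\psi$ exists and $\psi^\delta\to\psi$. The vectors $x\psi^\delta$ and $p\psi^\delta$ converge weakly, and the identity below (13) survives the limit.

For $\omega\ne0$ put $f(\epsilon)=2\epsilon/(\epsilon^2+\omega^2)$, which is bounded and nonnegative. Then

$$\chi=\langle x\psi,f(H-E_0)x\psi\rangle,\qquad I-\omega^2\chi=\langle p\psi,f(H-E_0)p\psi\rangle .$$

Both expressions are lower semicontinuous under this convergence. The first preserves (20), and the second preserves (21) with (26). For every system (11) we obtain

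$$\boxed{\,(\omega^2+c_+K)^{-1}\le\chi(\omega)\le(\omega^2+c_-K)^{-1},\qquad c_-=a^{1/a},\quad c_+=\Lambda_d^{(2-q)/(ad)}.\,} \tag{27}$$

The case $\omega=0$ follows by monotone convergence. Integration according to (14) gives

$$\boxed{\,c_+^{-1/2}C\le C_0\le c_-^{-1/2}C,\qquad c_-^{1/2}P\le P_0\le c_+^{1/2}P.\,} \tag{28}$$

These are matrix inequalities, so they hold for each pair and each collective coordinate separately. Both constants equal one at $q=2$.

### 2.7. One-body density matrix

Let $\ell\in\mathbb R^n$ be a unit vector and $y=\ell\cdot x$. Let $\rho(y,y')$ be the density matrix obtained by tracing out the orthogonal coordinates, and let $\lambda$ be its largest eigenvalue. For a trapped boson with coordinate $y$, this is the condensate fraction of its species. A Jacobi coordinate gives the corresponding intrinsic quantity.

Put $\sigma_G=\ell\cdot C\ell$, $\pi_G=\ell\cdot P\ell$ and $\nu=\sqrt{\sigma_G\pi_G}\ge\frac12$. The oscillator density matrix is proportional to

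$$\exp\big[-(y+y')^2/(8\sigma_G)-\pi_G(y-y')^2/2\big],$$

and its largest eigenvalue is $\lambda_G=(\nu+\frac12)^{-d}$, as in [1].

By (28), the exact uncertainty product satisfies $\nu_0\le(c_+/c_-)^{1/4}\nu$. After a dilation, $\rho$ has $\nu_0-\frac12$ oscillator quanta per direction. Its entropy $S$ is at most that of the thermal state with this occupation, so

$$S\le d\int_{\nu_0-1/2}^{\nu_0+1/2}(1+\ln z)\,dz\le d\ln(e\nu_0).$$

Hence $\lambda\ge e^{-S}\ge(e\nu_0)^{-d}$.

For an upper bound we return to $\delta>0$. In (16), identify only those components of $X_0^\pm$ that are orthogonal to $\ell$. The remaining components then have the limiting weight $\rho(y,y')$. Its marginal $\int\rho(y,y')dy'$ is a Gaussian mixture and is largest at $y=0$. The Schur test gives $\lambda\le\int\rho(0,y')dy'$.

Now add the constraint $y=0$ and apply section 2.4 with $\beta=2$. The normalized function $\rho(0,y')$ is a Gaussian mixture. Its variance is at most the oscillator value for force matrix $cK$, which is below $1/(\sqrt c\,\pi_G)$. Jensen's inequality yields

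$$\int\rho(0,y')dy'\le\rho(0,0)\Big(\frac{2\pi}{\sqrt c\,\pi_G}\Big)^{d/2}.$$

The factor $\rho(0,0)$ is bounded by (25) and (26) with $b=\ell$. Finally, $\lambda$ is continuous as $\delta\to0$, and $\lambda_G\le\nu^{-d}\le2^d\lambda_G$. With $c_0=(2^{-\eta}a)^{1/a}$ we arrive at

$$\boxed{\,e^{-d}\Big(\frac{c_-}{c_+}\Big)^{d/4}\le\frac{\lambda}{\lambda_G}\le2^d\Lambda_d\Big(\frac{c_+}{c_0}\Big)^{d/4}.\,} \tag{29}$$

## 3. Particles bound by power-law forces

In practice one iterates (12), which requires one $n\times n$ diagonalization per step. All quantities below then follow from $K$.

### 3.1. Energies and radii

In three dimensions, $p^2/2-1/r$ has exact energy $-1/2$ and Gaussian energy $-4/(3\pi)$. For $p^2+r$ the two values are the Airy number $2.33811$ and $(81/2\pi)^{1/3}=2.34478$. Equations (10) and (28) give the following ranges, rounded outwards.

| Potential, $d=3$ | $E_0/E_G$ | Exact over harmonic rms distance |
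|---|---|---|
| $-g_{ij}/r$ | 1 to 1.179 | 0.54 to 4 |
| $g_{ij}\ln r$ | – | 0.81 to 1.42 |
| $g_{ij}r$ | 0.9971 to 1 | 0.93 to 1.11 |

Each entry holds for every $N$, all masses and all positive couplings. The last column holds for every pair. For identical bosons the energy column reduces to the known bounds [2, 3].

For attractive Coulomb-plus-linear potentials, a lower bound is obtained from $E_G$ by multiplying the Coulomb couplings by $1.086$ and the linear ones by $0.995$. Section 2.2 also applies unchanged to attractive contact potentials in one dimension, which scale as $q=-1$ and have $R=\pi/2$.

### 3.2. One-body density

Consider $N$ bosons of unit mass in a trap of frequency $\omega_0$, with a pair attraction of the type (11). The oscillators have the center-of-mass frequency $\omega_0$ and one $(N-1)$-fold degenerate frequency $\bar\omega$. Equation (12) becomes

$$\bar\omega^2=\omega_0^2+\frac{2N}dU'(1/\bar\omega).$$

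For the coordinate of one particle in the laboratory frame,

$$4\nu^2=1+\frac{N-1}{N^2}\,\frac{(\bar\omega-\omega_0)^2}{\bar\omega\,\omega_0}.$$

By (29), the exact condensate fraction lies between two constant multiples of $\min\{1,(N\omega_0/\bar\omega)^{d/2}\}$, for every $N\ge2$ and every coupling. The fragmentation of the oscillator model at strong attraction is thus shared by the exact ground state, with the same power law.

### 3.3. Normal modes

Let $v$ be a normalized eigenvector of $K$ with frequency $\omega_v$. The exact strength $F_v=v\cdot Fv$ is a probability distribution. The limits $\omega\to\infty$ and $\omega\to0$ of (27) give

$$\int\epsilon^2F_v\le c_+\omega_v^2,\qquad\int\epsilon^{-2}F_v\le\frac1{c_-\omega_v^2}.$$

At most a fraction $(c_++1/c_-)/z^2$ of the strength lies outside $[\omega_v/z,z\omega_v]$. Each harmonic mode therefore locates the exact excitations that it generates.

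Let $\omega_1$ be the lowest frequency, and let $\Delta E$ be the gap of $H$ without symmetry restrictions. For the lowest mode, the trial state $(v\cdot x)\psi$ and (28) give $\Delta E\le\sqrt{c_+}\,\omega_1$.

For $q\ge1$ the potential is convex, so $\psi^2$ is log-concave [19]. Its Poincaré constant equals $1/(2\Delta E)$. The recent proof of the Kannan–Lovász–Simonovits conjecture [20] bounds the Poincaré constant of any log-concave probability measure by a universal number $\Gamma$ times the largest eigenvalue of its covariance. Together with (28), this gives

$$\Gamma^{-1}\sqrt{c_-}\,\omega_1\le\Delta E\le\sqrt{c_+}\,\omega_1,\qquad1\le q\le2 .$$

The lower bound is the only result here that relies on [20].

## 4. Summary and Conclusion

The harmonic approach of [1] becomes a controlled method when its parameters are determined within the $N$-body system. Fitting the shifts at the masses (6) gives a lower bound on the energy for general central potentials. The best Hall–Post bound is itself an oscillator problem, and it is exact for harmonic forces. For power laws, the relative energy error of the self-consistent oscillators never exceeds that for two particles.

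For the attractions (11), the same oscillators reproduce the response, every root-mean-square distance and the condensate fraction within factors independent of the masses, the couplings and $N$. The energy constant is sharp. We do not claim this for the other constants, and those in (29) are crude.

Fermi statistics and displaced centers are not covered. Neither are the zero-range interactions in two and three dimensions used as the example in [1]. In the plane their binding energy grows exponentially with $N$ [21], which no oscillator fitted to an isolated pair can reproduce.

## References

[1] Armstrong J R, Zinner N T, Fedorov D V and Jensen A S, arXiv:1011.2453

[2] Hall R L and Post H R 1967 *Proc. Phys. Soc.* **90** 381

[3] Hall R L, arXiv:math-ph/0008021, and references therein

[4] Basdevant J-L, Martin A, Richard J-M and Wu T T 1993 *Nucl. Phys. B* **393** 111

[5] Benslama A *et al.* 1998 *Few-Body Syst.* **24** 39

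[6] Boudjemaa K-E and Zouzou S R 2006 *J. Phys. A* **39** 7383

[7] Richard J-M, Valcarce A and Vijande J, arXiv:1910.08295

[8] Semay C, Cimino L and Willemyns C, arXiv:2004.07952

[9] Cimino L, Chevalier C, Carlier E and Viseur J, arXiv:2302.09892

[10] Koehler T R 1966 *Phys. Rev. Lett.* **17** 89

[11] Carlen E A and Cordero-Erausquin D 2009 *Geom. Funct. Anal.* **19** 373

[12] Biskup M and Kotecký R 2007 *Probab. Theory Relat. Fields* **139** 1

[13] Buchholz S 2021 *Probab. Theory Relat. Fields* **179** 969

[14] Sellke M, arXiv:2402.18737

[15] Hall R L 1984 *J. Math. Phys.* **25** 2708

[16] Karlin S and Rinott Y 1980 *J. Multivariate Anal.* **10** 467

[17] Jüngel A and Matthes D 2008 *SIAM J. Math. Anal.* **39** 1996

[18] Simon B 1978 *J. Funct. Anal.* **28** 377

[19] Brascamp H J and Lieb E H 1976 *J. Funct. Anal.* **22** 366

[20] Bizeul P, Klartag B and Lehec J, arXiv:2610.05474, Theorem 1.1

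[21] Frank R L and Seiringer R, arXiv:2611.06669
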